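\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pos}{\mathrm{pos}}

\begin{document}

\title{Optimal Prefix Codes with Few Distinct Lengths:\\ A Short Top-Down Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belal and Elmasry showed that an optimal binary prefix code for $n$ unsorted weights can be computed in $O(k\cdot n)$ time, where $k$ is the number of distinct codeword lengths. We give a short proof of this theorem in the same model of additions and comparisons. An explicit formula predicts the number of leaves below any level of the Huffman tree to within one. This leaves only $2^{O(k)}$ candidate trees, and we try them all. The bound holds with $k$ taken from any optimal code. For presorted weights the method uses $2^{O(k)}\log^3 n$ comparisons.
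\end{abstract}

\section{Introduction}

Prefix codes of minimum redundancy are a basic tool of data compression. Given positive weights $w_1,\dots,w_n$, the task is to find integer lengths $l_1,\dots,l_n$ that minimize the \emph{cost} $\sum_i w_il_i$ subject to $\sum_i 2^{-l_i}\le 1$. Equivalently, one seeks a binary tree of minimum cost in which $w_i$ is a leaf at depth $l_i$.

Huffman's algorithm \cite{h} finds such a tree by repeatedly joining the two lightest trees of a forest. It takes $O(n\log n)$ time, or $O(n)$ time on sorted weights \cite{vl}.

Belal and Elmasry \cite{be} obtained the output-sensitive bound $O(k\cdot n)$ for unsorted weights, along with a bound of $O(9^k\log^{2k}n)$ comparisons for sorted weights. They build the tree from the bottom. Mutually recursive selection procedures evaluate certain internal nodes, subtrees are moved between levels to restore the Kraft inequality, and a second stage reduces the time from $O(16^k n)$ to $O(k\cdot n)$. Barbay \cite{b} later achieved $O(n(1+\log a))$ time, where $a$ counts the alternations between leaves and internal nodes in Huffman's algorithm. This does not give the $O(k\cdot n)$ bound, since $a$ can be linear in $n$ when $k$ is constant.

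In this paper we prove both bounds of \cite{be} by building the tree from the top. For the next level that has leaves, we name three candidates for its depth and three for its number of leaves, and try all nine. We never search among internal nodes or move a subtree, and there is no recurrence to solve. Trying $2^{O(k)}$ trees is affordable because locating $Q$ ranks in an unsorted list takes only $O(n(1+\log Q))$ time.

The main step is the estimate in Lemma~\ref{estimate}, which is akin to the proximity of greedy and optimal knapsack solutions (see \cite{prw}). The other ingredients are known. The exclusion property is taken from \cite{be}, and growing a code tree downwards from \cite{gr}. Sorting on demand is due to Karp, Motwani and Raghavan \cite{kmr}, and Barbay \cite{b} applied it, with partial sums, to prefix codes. The coins of Section~\ref{alpha} are those of Larmore and Hirschberg \cite{lh}, and we select among them by a standard halving method for several sorted lists (compare \cite{fj}). Seddighin and Seddighin recently used groups of weights of bounded ratio \cite{ss1}, and cheapest selections of coins \cite{ss2}, in parallel and dynamic algorithms that work on sorted weights. We use only two results without proof: Huffman's algorithm is optimal \cite{h}, and an element of given rank can be selected in linear time \cite{bf}.

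As in \cite{be}, we work on a RAM in which weights can only be added and compared. Indices and counters have $O(\log n)$ bits. A weight is multiplied by an integer of $O(\log n)$ bits with $O(\log n)$ additions. We assume $n\ge2$ and number the weights so that $w_1\le\dots\le w_n$, breaking ties by input position. The algorithm does not know this order. We write $S(m)=w_1+\dots+w_m$ and $h=\lceil\lg n\rceil$. The root has depth $0$, and the \emph{value} of a node is the total weight of the leaves in its subtree.

Section 2 collects the properties of optimal trees that we need. Section 3 describes the enumeration and proves it correct. Section 4 implements it and bounds its running time. Section 5 closes with some comments.

\section{The exclusion property}\label{exclusion}

In an optimal tree every internal node has two children, and \emph{no node is heavier than a node of smaller depth}. Indeed, two nodes violating this would have disjoint subtrees, and exchanging the subtrees would lower the cost. This is the exclusion property.

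It lets us estimate $k$ in advance. Let $v$ be the smallest weight, remove all weights in $[v,2v]$, and repeat until no weight is left. Call the removed groups \emph{octaves}, and let $K$ be their number. Computing $K$ takes $O(K\cdot n)$ time.

\begin{lemma}\label{octaves}
If an optimal tree has leaves at exactly $k$ depths, then $K\le 2k$ and $k\le 3K$.
\end{lemma}

\paragraph{Proof.}
Let $u\le v$ be the values of the two lightest nodes at some depth $d\ge1$. Permuting the subtrees at depth $d$ preserves the cost, so we may assume that these nodes are siblings. By exclusion, every node at depth $d$ has value at most $u+v\le 2v$. So all of them but one lie in $[v,2v]$. Such an interval contains at most one of the $K$ octave minima. Hence each depth holds at most two of these minima, and $K\le 2k$.

Now take a leaf of weight $w$ at depth $d\ge3$. Its parent is heavier than $w$, and the parent's sibling has value at least $w$. Its grandparent is therefore heavier than $2w$, and by exclusion so is every leaf at depth $d-3$ or less. Hence an octave occupies at most three depths, and $k\le3K$.
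\qed
\medskip

We fix one optimal tree $T$ for the analysis. Run Huffman's algorithm, breaking ties in favor of leaves, then of lower-numbered leaves and older internal nodes. List the $2n-1$ nodes in the order in which they are taken for joining, with the root last. This \emph{Huffman list} has the following familiar properties \cite{g,vl}, which are immediate from the construction.
\begin{enumerate}
\item The values are non-decreasing, the leaves appear in the order $w_1,\dots,w_n$, and a leaf precedes all internal nodes of equal value.
\item The children of the $q$-th internal node are at positions $2q-1$ and $2q$.
\end{enumerate}
By the second property, the children of the nodes in a prefix of the list again form a prefix. So, by induction on $d$, the nodes of depth at least $d$ form a prefix. Suppose that $m$ of them are leaves and that $b$ of them have depth exactly $d$. They make up $b$ trees with $2m-b$ nodes in all. Therefore
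\begin{equation}\label{below}
\text{the nodes deeper than $d$ are the first $2(m-b)$ nodes of the list.}
\end{equation}

\section{The basic construction method}

By (\ref{below}), we can descend through $T$ if we can count the leaves in a prefix of the Huffman list. An approximate count will do. Let $A(t)$ be the number of weights smaller than $t$, and define
\[
E(i)=i+\sum_{j=1}^{h}2^{-j}A(w_i/2^j),
\qquad
\alpha(p)=\bigl|\{\,i: E(i)\le p\,\}\bigr| .
\]
We shall see that $E(i)$ is nearly the position of $w_i$ in the list, so that $\alpha(p)$ is nearly the number of leaves among the first $p$ nodes. In this section we take $w_m$, $S(m)$ and $\alpha(p)$ as given.

\subsection{An illustrative example}

We reuse the example of \cite{be}, whose thirty weights are $2$ and $3$ (ten times each) and $5$ and $9$ (five times each). Here $E(i)=i$ for $i\le20$, $E(i)=i+5$ for $21\le i\le25$, and $E(i)=i+12.5$ for $i\ge26$.

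Suppose we try depth $4$, which has $16$ nodes, as the first depth with leaves. Then $2(30-16)=28$ nodes lie deeper, and $\alpha(28)=23$. So we try leaving $22$, $23$ or $24$ weights for the deeper levels. With the choice $23$, depth $4$ has seven leaves and nine internal nodes, and depth $5$ has $18$ nodes. Next $2(23-18)=10$ and $\alpha(10)=10$. With the choice $10$, depth $5$ has thirteen leaves and five internal nodes, whose children receive the last ten weights. This branch costs $565$, which is optimal.

\subsection{The algorithm}

A call \emph{extend}$(m,c,r)$ continues a partial tree. The weights $w_1,\dots,w_m$ are still unplaced, the deepest level built so far has $c$ nodes waiting for children, and at most $r$ more levels may receive leaves.

\begin{enumerate}
\item If $m=0$, report the tree and return. Otherwise, if $r=0$, return.
\item For every $g\in\{1,\dots,h\}$ such that $b=2^gc$ satisfies
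\begin{equation}\label{depth}
b\le m\quad\text{and}\quad S(m)/2\le b\cdot w_m\le 2S(m),
\end{equation}
and for every integer $m'$ such that
\begin{equation}\label{count}
m-b\le m'<m\quad\text{and}\quad \bigl|m'-\alpha\bigl(2(m-b)\bigr)\bigr|\le1,
\end{equation}
explore the following branch.
\begin{enumerate}
\item Grow $g$ complete levels below the $c$ waiting nodes, which adds $g\cdot S(m)$ to the cost. The last of these levels has $b$ nodes.
\item Turn $m-m'$ of these $b$ nodes into the leaves $w_{m'+1},\dots,w_m$.
\item Call \emph{extend}$(m',\,b-(m-m'),\,r-1)$.
\end{enumerate}
\end{enumerate}

We call \emph{extend}$(n,1,3K)$ and keep the cheapest tree reported. A tree is stored only as its cost and its sequence of choices $(g,m')$. At most three values of $g$ satisfy (\ref{depth}), and for each of them at most three values of $m'$ satisfy (\ref{count}). Hence there are $O(9^{3K})$ calls.

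\subsection{Proof of correctness}

\begin{lemma}\label{estimate}
For $0\le p\le 2n-1$, the number of leaves among the first $p$ nodes of the Huffman list differs from $\alpha(p)$ by at most one.
\end{lemma}

\paragraph{Proof.}
Let $I(t)$ be the number of internal nodes of $T$ lighter than $t$. The nodes lighter than $t/2$ are the first $s=A(t/2)+I(t/2)$ nodes of the list. The $q$-th internal node is lighter than $t$ if $2q\le s$, and it is not if $2q-1>s$. So $\lfloor s/2\rfloor\le I(t)\le\lceil s/2\rceil$, that is,
\[
\Bigl|\,I(t)-\tfrac12A(t/2)-\tfrac12I(t/2)\Bigr|\le\tfrac12 .
\]
Applying this $h$ times gives
\[
I(t)=\sum_{j=1}^{h}2^{-j}A(t/2^j)+2^{-h}I(t/2^h)+\varepsilon,
\qquad |\varepsilon|\le\sum_{j=1}^h2^{-j}<1 .
\]
The middle term lies in $[0,1)$, because there are fewer than $2^h$ internal nodes. The leaf $w_i$ has position $\pos(i)=i+I(w_i)$, and so
\[
E(i)-1<\pos(i)<E(i)+2 .
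\]
Both $E(i)$ and $\pos(i)$ grow by at least one when $i$ grows by one, and $\pos(i)$ is an integer. Thus, for $i\ge2$, $\pos(i)\le p$ implies $E(i-1)\le p$, and $E(i)\le p$ implies $\pos(i-1)\le p$. The claim follows.
\qed

\begin{lemma}\label{correct}
The cheapest tree reported is optimal.
\end{lemma}

\paragraph{Proof.}
Every reported tree has the $n$ weights as its leaves, so it suffices to show that some branch gives them the depths they have in $T$. Suppose that a call with $m>0$ agrees with $T$ on all levels built so far, as the first call does. Let the next depth $d$ at which $T$ has leaves be $g$ levels further down. It has $b=2^gc\le m$ nodes, so $g\le h$. These nodes have total value $S(m)$, and $w_m$ is the heaviest leaf among them.

By exclusion, each of the $b$ nodes is a leaf of weight at most $w_m$ or has two children of value at most $w_m$. Hence $S(m)\le 2b\,w_m$. Also by exclusion, each of their $b/2$ parents has value at least $w_m$. Hence $S(m)\ge b\,w_m/2$. So (\ref{depth}) holds.

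Let $m'$ be the number of leaves of $T$ deeper than $d$. It satisfies (\ref{count}), by (\ref{below}) and Lemma~\ref{estimate}. The branch $(g,m')$ is therefore explored, and it agrees with $T$ down to depth $d$. By Lemma~\ref{octaves}, this branch reaches $m=0$ within $3K$ steps.
\qed

\section{The detailed construction method}

It remains to supply $w_m$, $S(m)$ and $\alpha(p)$ without sorting the input.

\subsection{Sorting on demand}

Consider the intervals of ranks that can arise in a binary search on $[1,n]$. An interval $[x,y]$ has \emph{middle} $\lfloor(x+y)/2\rfloor$, and its two children are the parts to the left and to the right of the middle. The first time we visit a nonempty interval, we \emph{split} it: we select its middle weight, partition its weights around that one, and store the sum of the left part. This takes time linear in the length of the interval. Splits are kept for the whole run.

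To obtain $w_m$ and $S(m)$, we walk down from $[1,n]$ to the interval whose middle is $m$. Apart from splits, this takes $O(\log n)$ time, and every visited interval contains $m$.

\begin{lemma}\label{lazy}
If every interval that is split contains one of $Q$ given ranks, then all splits together take $O(n(1+\log Q))$ time.
\end{lemma}

\paragraph{Proof.}
The intervals $\ell$ steps below $[1,n]$ are disjoint and have length at most $n/2^\ell$, and at most $Q$ of them are split. The total length of the split intervals is thus at most $\sum_{\ell\ge0}\min(n,Qn/2^\ell)=O(n(1+\log Q))$.
\qed

\subsection{Computing $\alpha(p)$}\label{alpha}

\begin{lemma}\label{select}
For $0\le p\le2n-2$, we can compute $\alpha(p)$ in $O(\log^4n)$ time apart from splits. There are $O(K)$ ranks such that every visited interval contains one of them.
\end{lemma}

\paragraph{Proof.}
Imagine $h+1$ rows of \emph{coins}. For $0\le j\le h$ and $1\le i\le n$, the $i$-th coin of row $j$ has \emph{key} $2^jw_i$ and \emph{size} $2^{-j}$. Order all coins by key, breaking ties by $j$ and then by $i$. The total size of the coins up to and including the $i$-th coin of row $0$ is exactly $E(i)$.

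The total size of all coins is $2n-n/2^h>p$. Let $e$ be the first coin at which the running total exceeds $p$, and let $z_j$ be the number of coins of row $j$ that precede $e$. Then $\alpha(p)=z_0$.

\emph{The search.} We run one binary search in each row. Each row has a \emph{window} of ranks, initially $[1,n]$. We maintain that the coins to the left of a window precede $e$ and those to its right follow $e$. In particular, $e$ always lies in a window.

While at least two windows are nonempty, let $u$ and $v$ be the earliest and the latest of their middle coins. Let $Y$ consist of $u$, the coins to the left of the windows, and the coins inside the windows that are to the left of the middles. There are two cases.
\begin{itemize}
\item \emph{$Y$ has total size at most $p$.} Then $u$ precedes $e$. Otherwise every coin up to and including $e$ would belong to $Y$, and these coins have total size more than $p$. We replace the window of $u$ by its right child.
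\item \emph{$Y$ has total size more than $p$.} Then $v$ follows $e$. Otherwise every coin of $Y$ would precede $e$, since those inside windows precede $v$; but the coins preceding $e$ have total size at most $p$. We replace the window of $v$ by its left child.
\end{itemize}
When a single nonempty window remains, it contains $e$, and we know $z_j$ for all the other rows. The missing count is the largest integer for which $\sum_j2^{-j}z_j\le p$.

Each round halves a window, so there are $O(h^2)$ rounds. A round makes $O(h)$ comparisons of keys, and forming a key takes $O(h)$ additions. The size of $Y$ is found from $h+1$ counters. This gives the time bound.

\emph{The visited intervals.} By the invariant, a nonempty window of row $j$ contains the rank $z_j$ or the rank $z_j+1$. So it suffices to show that $z_0\ge z_1\ge\dots\ge z_h$ take only $O(K)$ distinct values. Let $t$ be the key of $e$. If $z_j>z_{j+1}$, then for $i=z_j$ the $i$-th coin of row $j$ precedes $e$ and that of row $j+1$ does not. Hence $2^jw_i\le t\le2^{j+1}w_i$. If $w_i$ belongs to the octave $[x,2x]$, this forces $t/(4x)\le2^j\le t/x$, which allows at most three values of $j$. So the sequence drops at most $3K$ times.
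\qed

\subsection{Complexity analysis}

We first compute $K$. If $K>(\lg n)/20$, we run Huffman's algorithm, whose time $O(n\log n)$ is then $O(K\cdot n)$.

Otherwise $9^{3K}\le\sqrt n$, and we run the enumeration. Each call of \emph{extend} asks for $w_m$, $S(m)$ and at most three values of $\alpha$. By Lemma~\ref{select}, the work apart from splits is $O(9^{3K}\log^4n)=O(n)$. Every split interval contains one of $Q=O(K\cdot9^{3K})$ ranks, so by Lemma~\ref{lazy} the splits take $O(K\cdot n)$ time.

Finally, each input weight gets its codeword length by comparison with the at most $3K$ weights $w_m$ used along the cheapest branch, with ties again broken by input position. This also takes $O(K\cdot n)$ time. The code is optimal by Lemma~\ref{correct}, and $K\le2k$ by Lemma~\ref{octaves}. We have proved the main theorem.

\begin{theorem}
An optimal binary prefix code for $n$ unsorted positive weights can be computed deterministically in $O(k\cdot n)$ time, using only additions and comparisons on the weights. Here $k$ is the number of distinct codeword lengths of the code produced, or of any other optimal code.
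\end{theorem}

If the weights are presorted, we find the octaves by binary search and run the enumeration whatever the value of $K$. No splits are needed, and each call of \emph{extend} compares weights or their sums $O(\log^3n)$ times. The total is $O(9^{6k}\log^3n)$. For $k\ge2$ this is $O(9^k\log^{2k}n)$, because $9^{5k}\le(\lg n)^{k/2}\le(\lg n)^{2k-3}$ once $n$ exceeds an absolute constant.

The case $k=1$ is settled beforehand with one comparison. Equal lengths are optimal exactly when $n$ is a power of two and $w_n\le w_1+w_2$. Necessity follows from the proof of Lemma~\ref{octaves}. For sufficiency, Huffman's algorithm pairs all the leaves first, and the resulting sums satisfy the same condition.

\begin{corollary}
For presorted weights, $O(9^{6k}\log^3n)$ comparisons suffice, and so do $O(9^k\log^{2k}n)$.
\end{corollary}

\section{Comments}

The construction rests on the fact that the rounding errors in Lemma~\ref{estimate} form a geometric series. However many levels lie below the current one, they shift the position of a leaf by less than two from its estimate. Lemma~\ref{octaves} adds that the output parameter $k$ agrees, up to a constant factor, with a parameter of the input.

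We have made no attempt to optimize constants, and the method as stated is not meant for practical use. It would be interesting to know how many of the candidate trees can be discarded early by cheap lower bounds on their cost.

\end{document}
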